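\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\widetilde M}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\cL}{\mathcal L}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}

\title[Spectral gaps without magnetic wells]{Spectral gaps for periodic magnetic Schr\"odinger operators without magnetic wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the operator $H^h=(ih\,d+\bA)^*(ih\,d+\bA)$ with a periodic magnetic field as $h\to0$. For fields with isolated zeros of order $k$, Kordyukov found a system of spectral gaps at energies of order $h^{(2k+2)/(k+2)}$. We give a necessary and sufficient condition for such a system to exist. It allows the zero set to be connected and unbounded, so that there are no magnetic wells. We also show that the number of gaps tends to infinity whenever the set of zeros of highest order has compact components. In dimension two our count of the gaps is of optimal order, and a field with zeros has an unbounded number of gaps outside an explicit exceptional case.
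\end{abstract}
\maketitle

\section*{Introduction}

Let $(M,g)$ be a closed connected oriented Riemannian manifold of dimension $n\ge2$, with universal cover $\M$ and fundamental group $\Gamma$. Fix a smooth real $1$-form $\bA$ on $\M$ whose differential $\bB=d\bA$, the magnetic field, is $\Gamma$-invariant. We are interested in the gaps in the spectrum of
\[
H^h=(ih\,d+\bA)^*(ih\,d+\bA)
\]
in $L^2(\M)$ as $h\to0$. A gap is a bounded component of $\R\setminus\spec H^h$.

Put
\[
\alpha_k=\frac{2k+2}{k+2},\qquad Z_k=\{x\in\M:\nabla^i\bB(x)=0\text{ for }0\le i<k\}.
\]
Thus $Z_1$ is the zero set of $\bB$, and $Z_\infty=\bigcap_kZ_k$ is the set of its zeros of infinite order. For $y\in Z_k$, let $\bB_y$ be the term of degree $k$ in the Taylor expansion of $\bB$ in normal coordinates $X\in T_y\M$ (it may be zero). Let $\bA_y=(k+2)^{-1}\iota_X\bB_y$, so that $d\bA_y=\bB_y$. The \emph{model operator} at $y$ is
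\[
K_y=(i\,d+\bA_y)^*(i\,d+\bA_y)\quad\text{in }L^2(T_y\M).
\]
We call $y\in Z_k$ \emph{non-degenerate} if $\partial_v\bB_y\ne0$ for every vector $v\ne0$, that is, if $\bB_y$ is not invariant under any line of translations.

\begin{theorem}\label{main1}
For any smooth periodic field and any integer $k\ge1$, the following are equivalent.
\begin{itemize}
\item[(a)] All points of $Z_k$ are non-degenerate.
\item[(b)] There is an increasing sequence $\lambda_m\to\infty$ such that, whenever $\lambda_m<a<a'<\lambda_{m+1}$, the interval $[ah^{\alpha_k},a'h^{\alpha_k}]$ is free of $\spec H^h$ for all small $h$.
\item[(c)] There are pairs $a<a'$, with $a$ arbitrarily large, for which this interval is free of $\spec H^h$ along some sequence $h\to0$.
\end{itemize}
Suppose that (a) holds and $Z_k\neq\emptyset$. Then $Z_k$ consists of finitely many orbits $\Gamma y_1,\dots,\Gamma y_N$, the operator $K=\bigoplus_iK_{y_i}$ has discrete spectrum, and its eigenvalues can be taken as the $\lambda_m$. Moreover, if $\lambda>\lambda_1$ is not an eigenvalue of $K$, then for small $h$:
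\begin{itemize}
\item[(1)] the parts of $h^{-\alpha_k}\spec H^h$ and $\spec K$ in $[0,\lambda]$ are at Hausdorff distance $O(h^{1/(k+2)})$;
\item[(2)] the spectral projection of $H^h$ for $[0,\lambda h^{\alpha_k}]$ is Murray--von Neumann equivalent in $C^*_r(\Gamma,\bar\sigma)\otimes\mathcal K$ to $\id\otimes p$, where the rank of the projection $p$ is the number of eigenvalues of $K$ below $\lambda$.
\end{itemize}
\end{theorem}

Here $\sigma$ is the multiplier of the magnetic translations and $\mathcal K$ is the algebra of compact operators, as in \cite{Ko}.

Kordyukov \cite{Ko} proved (b) and (2) assuming that $|\bB(x)|\asymp d(x,y)^k$ near \emph{every} zero $y$. That hypothesis implies (a), because $\partial_v\bB_y=0$ forces $\bB_y(v)=0$. Condition (a) is much weaker. It ignores the zeros of order less than $k$, and it allows $\bB_y$ to vanish on a cone. For instance,
\begin{equation}\label{e:grid}
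\bB=\sin x_1\,\sin x_2\,dx_1\wedge dx_2\quad\text{on }\R^2
\end{equation}
satisfies (a) with $k=2$, although its zero set is a connected grid. For a field whose maximal order of vanishing is $k\ge1$, no scale other than $h^{\alpha_k}$ carries gaps of fixed relative size (Remark~\ref{r:scales}).

When (a) fails there may still be many gaps, of smaller relative size. Let $G^h(E)$ be the number of gaps of length at least $h^{n+2}$ contained in $[0,E]$. If $n=2$, write $\bB=b\,d\mathrm{vol}$.

\begin{theorem}\label{main2}
Let $1\le j\le k$ be integers. Suppose that $Z_k\ne\emptyset$ and that all connected components of $Z_j$ are compact. There are $c,C>0$ such that the following holds for small $h$ and $C\le\lambda\le c\,h^{\alpha_{j-1}-\alpha_k}$.
\begin{itemize}
\item[(1)] $G^h(\lambda h^{\alpha_k})\ge c\lambda^{1/2}$. The spectrum in $[0,c\,h^{\alpha_{j-1}}]$ has measure at most $\exp(-c\,h^{-1/(j+1)})$.
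\item[(2)] If $n=2$ and $b$ has a zero of order exactly $k$, then
$G^h(\lambda h^{\alpha_k})\ge c\lambda^{(k+2)/k}$.
\item[(3)] If $n=2$ and the set $\{|b|\le t\}\subset M$ has area $O(t^{2/k})$, then
$G^h(\lambda h^{\alpha_k})\le C\lambda^{(k+2)/k}$.
\end{itemize}
\end{theorem}

For $n=2$ the hypothesis of \cite{Ko} implies those of (2) and (3), with $j=1$. So in that setting we obtain the exact order of $G^h(E)$ for all $E$ between $Ch^{\alpha_k}$ and $ch$. The field \eqref{e:grid} has at least $c\,h^{-1/3}$ gaps below $c\,h^{4/3}$.

\begin{theorem}\label{main3}
Suppose that $\bB$ has a zero, and let $k\in\{1,2,\dots,\infty\}$ be its maximal order of vanishing. Then $G^h(h)\to\infty$ as $h\to0$ in each of the following cases.
\begin{itemize}
\item[(1)] All components of $Z_k$ are compact.
\item[(2)] $n=2$, $k<\infty$, and $Z_k$ contains no non-compact lift of a smooth closed curve along which $|\nabla^k\bB|$ is constant.
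\end{itemize}
\end{theorem}

The exception in (2) cannot be dropped. On $\R^2$ the field $b=\sin x_2$ gives no gaps for any $h$ (Remark~\ref{r:sharp}), whereas $b=(1+\varepsilon\cos x_1)\sin x_2$ gives $G^h(h)\to\infty$ for every $0<\varepsilon<1$. Proposition~\ref{p:clean} is a version of (2) in all dimensions.

After \cite{Ko}, and the earlier work of Hempel and Herbst \cite{HH} on fields vanishing on open sets, the subject was developed by Helffer and Kordyukov \cite{HK1,HK2,HK3,HK4}. They assume that there are magnetic wells: the intensity $\operatorname{Tr}^+\bB$ exceeds its minimum everywhere on the boundary of a fundamental domain. Under this assumption they prove that the number of gaps tends to infinity \cite{HK2}, and that it is at least $c\,h^{-1/3}$ in a constant rank case \cite{HK3}. For a field with zeros, their assumption forces the components of the \emph{whole} zero set $Z_1$ to be compact. This is the case $j=1$ of Theorem~\ref{main2}. To our knowledge, neither the converse in Theorem~\ref{main1} nor the existence of arbitrarily many gaps for fields such as \eqref{e:grid} has appeared before.

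Our methods owe much to work on bounded domains. The model operators are due to Helffer and Mohamed \cite{HM}, who obtained the remainder $O(h^{1/(k+2)})$ for isolated zeros. Dauge, Miqueu and Raymond \cite{DMR} showed that a transversal crossing of zero curves in a planar domain acts as a well. Shen \cite{Sh} showed that the ground state energy is governed by the zeros of maximal order, and used the invariant subspace of $\bB_y$. The passage from approximate eigenfunctions to gaps follows \cite{HK2}. The point here is that the barriers between the cells need not have height of order $h$. It is enough that $\bB$ vanishes to lower order on them than somewhere inside.

We do not obtain a necessary and sufficient condition for $G^h(h)\to\infty$, and we do not claim that the exponent $1/2$ in Theorem~\ref{main2} is optimal for $n\ge3$.

Section~\ref{s:general} contains general results on localization of the spectrum. Section~\ref{s:model} treats the model operators, and Section~\ref{s:quasi} constructs approximate eigenfunctions. The theorems are proved in Section~\ref{s:proofs}.

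\section{General results on localization of the spectrum}\label{s:general}

We work with $L=h^{-2}H^h$ and its quadratic form $q(u)=\|du-ih^{-1}\bA u\|^2$. The letters $c,C$ denote positive constants independent of $h$, and $h$ is small. For a bounded real Lipschitz function $w$ and a locally finite partition $\sum\chi_i^2=1$ we have the standard identities
\begin{gather}
q(wu)=\operatorname{Re}(Lu,w^2u)+\|u\,dw\|^2,\label{e:agmon}\\
q(u)=\sum_iq(\chi_iu)-\sum_i\|u\,d\chi_i\|^2.\label{e:ims}
\end{gather}
Put
\[
\mu_m(x)=\max_{0\le i\le m}\bigl(h^{-1}|\nabla^i\bB(x)|\bigr)^{1/(i+2)}.
\]
The next lemma is a form of the lower bounds in \cite{HM88,HM,Sh}. We include a short proof.

\begin{lemma}\label{l:unc}
Let $m\ge0$. For $E\ge h^{-2/(m+3)}$ and $u$ in the form domain,
\[
cE\int_{\{\mu_m^2\ge E\}}|u|^2\le q(u).
\]
The same holds on $\R^n$, with $h=1$, for a polynomial field of degree at most $m+1$.
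\end{lemma}

\begin{proof}
Consider the closed $2$-forms $F=d\omega$ on the unit ball whose $C^{m+1}$ norm is bounded above, and whose $m$-jet at $0$ is bounded below, by given positive constants. We claim that
\begin{equation}\label{e:neumann}
\int|dv-i\omega v|^2\ge c\int|v|^2\qquad\text{for all }v\in H^1.
\end{equation}
If not, take a sequence of normalized counterexamples in the radial gauge. Along a subsequence, the fields converge in $C^m$ to some $F\ne0$, the potentials converge uniformly to some $\omega$ with $d\omega=F$, and the functions converge in $L^2$ to some $v\ne0$ with $dv=i\omega v$. Then $|v|$ is constant and $\omega=-i\,dv/v$ is closed. This contradicts $F\neq0$.

Now work in the lifts of finitely many charts of $M$. Let $\mu_m(x)^2\ge E$ and $r=1/\mu_m(x)$. By the choice of $r$, the $m$-jet at $0$ of $F(X)=r^2h^{-1}\bB(x+rX)$ is bounded above and below. (Replacing covariant derivatives by ordinary ones changes this jet by $O(r)$.) The derivatives of $F$ of order $m+1$ are $O(r^{m+3}/h)=O(1)$. By \eqref{e:neumann}, the contribution of the ball $B(x,r)$ to $q(u)$ is at least
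\[
cr^{-2}\int_{B(x,r)}|u|^2\ge cE\int_{B(x,r)}|u|^2.
\]
By the Besicovitch covering theorem, $\{\mu_m^2\ge E\}$ is covered by a family of such balls with bounded overlap. Summing proves the lemma. The proof on $\R^n$ is the same.
\end{proof}

Taking $m=j-1$, we get
\begin{equation}\label{e:barrier}
q(u)\ge c\,h^{-2/(j+1)}\|u\|^2
\end{equation}
for all $u$ supported in a fixed closed $\Gamma$-invariant set disjoint from $Z_j$.

We use Agmon's estimate in the following form, which also applies to the model operators.

\begin{lemma}\label{l:agmon}
Let $\psi\ge0$ be bounded and $1$-Lipschitz. Suppose that $q(v)\ge E_*\|v\|^2$ whenever $v$ vanishes on $\{\psi=0\}$. If $0<2\kappa^2\le E_*-E$, $w=\sinh(\kappa\psi)$ and $\|u\|=1$, then
\[
\|wu\|^2\le1+\kappa^{-2}\|w\|_\infty^2\,\|(L-E)u\|.
\]
\end{lemma}

\begin{proof}
Since $|dw|^2\le\kappa^2(1+w^2)$, the identity \eqref{e:agmon} gives
\[
E_*\|wu\|^2\le(E+\kappa^2)\|wu\|^2+\kappa^2+\|w\|_\infty^2\|(L-E)u\|.\qedhere
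\]
\end{proof}

For $Y\subset\M$ write $Y_r=\{x:d(x,Y)<r\}$.

\begin{lemma}\label{l:top}
Let $Y\neq\emptyset$ be a closed $\Gamma$-invariant set with compact components. For small $r>0$, the components of $Y_r$ are bounded and form finitely many $\Gamma$-orbits.
\end{lemma}

\begin{proof}
A compact component of a locally compact Hausdorff space has a compact open neighborhood. Hence $Y$ has a locally finite cover by the translates of finitely many compact, relatively open subsets. Call two points of $Y$ equivalent if they belong to the same members of this cover. The equivalence classes are compact and open in $Y$, and they form finitely many orbits. So, for small $r$, distinct classes are at distance at least $2r$. Each component of $Y_r$ then lies in the $r$-neighborhood of one class. It also contains a ball of radius $r$, so there are finitely many orbits of components.
\end{proof}

Fix such $Y$ and $r$. Let $O$ be the union of one component of $Y_r$ from each orbit. Let $L_O$ be the Dirichlet realization of $L$ in $O$, and let $N(E)$ be the number of its eigenvalues in $[0,E]$. By the diamagnetic inequality, the heat kernel of $L_O$ is at most $Ct^{-n/2}$ for $t\le1$. Taking $t=1/E$, we see that the normalized eigenfunctions $u_i$ with eigenvalues at most $E+1$ satisfy
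\begin{equation}\label{e:heat}
\sum_i|u_i(x)|^2\le CE^{n/2},\qquad\text{hence}\quad N(E+1)\le CE^{n/2}\qquad(E\ge1).
\end{equation}

\begin{proposition}\label{p:gaps}
Fix $\eta,\varepsilon\in(0,1)$. Suppose that $q(v)\ge E_*\|v\|^2$ for all $v$ vanishing on $Y_{r/4}$, where $E_*\ge h^{-\varepsilon}$. Let $1\le E\le\min\{(1-\eta)E_*,h^{-1}\}$. Then:
\begin{itemize}
\item[(1)] $\spec L\cap[0,E]$ lies within $\delta=Ce^{-c\sqrt{E_*}}$ of $\spec L_O$;
\item[(2)] if $\spec L\cap[0,E]$ contains $p+1$ points at mutual distances at least $1$, then $G^h(h^2E)\ge p$;
\item[(3)] $G^h(h^2E)\le N(E+1)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $e\in\spec L\cap[0,E]$. For fixed $h$, we may choose a unit vector $u$ with $\|(L-e)u\|$ as small as we please. Apply Lemma~\ref{l:agmon} with $\kappa^2=\eta E_*/2$ and
\[
\psi=\min\{(d(\cdot,Y)-r/4)_+,\,r/4\}.
\]
It shows that the norm of $u$ outside $Y_{r/2}$ is at most $Ce^{-c\sqrt{E_*}}$. Next apply \eqref{e:agmon} with a cutoff that vanishes on $Y_{r/2}$ and equals $1$ outside $Y_{2r/3}$. This gives a bound of the same form for the norm of $du-ih^{-1}\bA u$ outside $Y_{2r/3}$.

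Let $\chi$ be smooth, $\Gamma$-invariant, supported in $Y_r$ and equal to $1$ on $Y_{2r/3}$. Then $\|\chi u\|\ge1/2$ and $\|(L-e)\chi u\|\le Ce^{-c\sqrt{E_*}}$. The Dirichlet realization of $L$ in $Y_r$ has the same spectrum as $L_O$, since each form $\gamma^*\bA-\bA$, $\gamma\in\Gamma$, is exact. This proves (1).

Put $N=N(E+1)$. Then $N\le Ch^{-n/2}$ and $\delta=O(h^\infty)$. By (1), between two points of $\spec L\cap[0,E]$ at distance at least $1$ there is a gap of length at least
\[
\frac{1-2\delta N}{N+1}\ge h^n.
\]
This proves (2). Finally, the left endpoints of distinct gaps of $L$ of length at least $h^n>2\delta$ cannot be $\delta$-close to the same eigenvalue of $L_O$. This proves (3).
\end{proof}

\section{The model operators}\label{s:model}

From now on $k\ge1$ is fixed, and
\[
\ell=h^{1/(k+2)},\qquad \cL=\ell^2L=h^{-\alpha_k}H^h.
\]
For $y\in Z_k$, let $q_y$ be the quadratic form of $K_y$, and put $\Lambda(y)=\inf\spec K_y$. The map $X\mapsto\nabla^{k-1}\bB_y(X)$ is linear, with kernel
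\[
V_y=\{v:\partial_v\bB_y=0\}.
\]
So $y$ is non-degenerate exactly when this map is injective. The first part of the next lemma is known (see \cite{HM88}).

\begin{lemma}\label{l:model}
If $y$ is non-degenerate, then $K_y$ has compact resolvent and its eigenfunctions are in the Schwartz class. If $y$ is degenerate, then $\spec K_y=[\Lambda(y),\infty)$.
\end{lemma}

\begin{proof}
In the first case, Lemma~\ref{l:unc} with $m=k-1$ gives, for large $R$,
\[
\int_{|X|\ge R}|u|^2\le CR^{-2/(k+1)}q_y(u).
\]
Together with Rellich's theorem, this shows that the resolvent is compact. Apply Lemma~\ref{l:agmon} with $\psi=\min\{(|X|-R)_+,T\}$ and let $T\to\infty$. It follows that the eigenfunctions decay exponentially in $L^2$. Since the coefficients are polynomials, local elliptic estimates show that the eigenfunctions are in the Schwartz class.

In the second case, choose orthonormal coordinates $X=(X',X_n)$ with $\partial_n\in V_y$. The form $\iota_{\partial_n}\bB_y$ is closed, so it equals $-df$, where $f=f(X')$ is a homogeneous polynomial of degree $k+1$, possibly zero. After a gauge transformation, $\bA_y=\bA'(X')+f(X')\,dX_n$. Thus $K_y$ is the direct integral over $\xi\in\R$ of the operators in $L^2(\R^{n-1})$ with forms
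\[
q_\xi(v)=\|(i\,d+\bA')v\|^2+\|(\xi-f)v\|^2.
\]
Let $e(\xi)$ be the bottom of the spectrum of $q_\xi$. The function $e^{1/2}$ is $1$-Lipschitz. Hence $e(\R)\subset\spec K_y$ and $\Lambda(y)=\inf e$. It remains to show that $e(\xi)\to\infty$ as $|\xi|\to\infty$.

For $v\in V_y$, the polynomial $\partial_vf$ has zero differential and is homogeneous of degree $k\ge1$, so it vanishes. Hence $f$ descends to $\R^n/V_y$, and
\[
|f(X)|\le C|\nabla^{k-1}\bB_y(X)|^{k+1}.
\]
On the set $\{|f|>|\xi|/2\}$ we therefore have $\mu_{k-1}^2\ge E_\xi$, where $E_\xi\to\infty$. Apply Lemma~\ref{l:unc} to $v(X')e^{i\xi X_n}\chi(X_n/R)$, with $\chi\in C^\infty_c(\R)$, and let $R\to\infty$. We obtain
\[
\int_{|f|>|\xi|/2}|v|^2\le CE_\xi^{-1}q_\xi(v).
\]
The integral over the complementary set is at most $4\xi^{-2}q_\xi(v)$. Adding the two bounds gives $e(\xi)\to\infty$.
\end{proof}

We now compare $\cL$ with $K_y$. Fix $r_0$ smaller than the injectivity radius of $M$. In normal coordinates $x$ at $y\in Z_k$ and in the radial gauge, the metric is Euclidean up to $O(|x|^2)$ and $\bA=\bA_y+O(|x|^{k+2})$. The corresponding bounds hold for derivatives. Let
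\[
J_y:L^2(\{|X|<r_0/\ell\})\to L^2(B(y,r_0))
\]
be the unitary map given by the substitution $x=\ell X$, the density factor and this gauge transformation. Since $\ell^{k+2}=h$,
\begin{equation}\label{e:op}
J_y^{-1}\cL J_y=K_y+\ell P_{y,h},
\end{equation}
where $P_{y,h}$ is a second order operator with coefficients $O((1+|X|)^{2k+3})$. Similarly, for $v$ supported in $\{|X|\le R\}$,
\begin{equation}\label{e:form}
\ell^2q(J_yv)\ge(1-C_R\ell)\,q_y(v)-C_R\ell\|v\|^2.
\end{equation}
Both statements are uniform in $y\in Z_k$. As $C_c^\infty$ is a core for $K_y$, \eqref{e:op} implies that
\begin{equation}\label{e:limit}
\dist(\lambda,\spec\cL)\to0\quad\text{as }h\to0,\qquad\lambda\in\spec K_y,\ y\in Z_k.
\end{equation}

Finally, we need a lower bound away from $Z_k$. Put $\nu(x)=\max_{i<k}|\nabla^i\bB(x)|$. Call $y\in Z_k$ \emph{clean} if $\nu(x)\ge c\,d(x,Z_k)$ near $y$. At a non-degenerate point we have $|\nabla^{k-1}\bB(x)|\ge c\,d(x,y)$ nearby. So such a point is clean and isolated in $Z_k$.

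Let $F$ be a closed $\Gamma$-invariant set such that all points of $F\cap Z_k$ are clean. By compactness, $\nu\ge c\min\{d(\cdot,Z_k),1\}$ on $F$. At points of $F$ with $d(x,Z_k)\ge R\ell$, this gives
\[
\mu_{k-1}(x)\ge(cR\ell/h)^{1/(k+1)}=(cR)^{1/(k+1)}\ell^{-1}.
\]
By Lemma~\ref{l:unc}, for large $R$ and $h<h_0(R)$,
\begin{equation}\label{e:outer}
\ell^2q(u)\ge cR^{2/(k+1)}\|u\|^2\quad\text{if }\operatorname{supp}u\subset F\cap\{d(\cdot,Z_k)\ge R\ell\}.
\end{equation}

\section{Approximate eigenfunctions}\label{s:quasi}

\begin{lemma}\label{l:wave}
If $Z_k\ne\emptyset$, then $\dist(\xi^2,\spec\cL)\le C(1+\xi)$ for all $\xi\ge0$.
\end{lemma}

\begin{proof}
Let $y\in Z_k$. In the radial gauge we have $|\bA|/h\le C\ell^{-1}$ and $|\nabla\bA|/h\le C\ell^{-2}$ on $B(y,\ell)$. Let $S$ be a smooth function near $y$ with $|dS|=1$, for example the distance to a fixed nearby point. In normal coordinates take
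\[
u(x)=\chi(x/\ell)\,e^{i\xi S(x)/\ell},
\]
where $\chi\ne0$ is smooth and supported in the unit ball. The terms of order $\xi^2$ in $(\cL-\xi^2)u$ cancel. The others are bounded pointwise by $C(1+\xi)$.
\end{proof}

On surfaces there is a more accurate construction, along a level curve of $b$. Expansions of this kind along a curve of minima appear in \cite{HK5}. The order $h^2$ agrees with the eigenvalue spacing found for non-vanishing fields in \cite{RV}.

\begin{lemma}\label{l:beam}
Let $n=2$, and let $b$ equal a constant $\mu>0$ on a smooth arc. For small $\hbar$ there is $u\ne0$, supported near the arc, with
\[
\|(H^\hbar-\hbar\mu)u\|\le C\hbar^2\|u\|.
\]
The estimate is uniform when the metric, the field and the arc depend smoothly on a parameter in a compact set.
\end{lemma}

\begin{proof}
In Fermi coordinates along the arc, $g=\rho^2ds^2+dt^2$ with $\rho(s,0)=1$. Choose the gauge $\bA=-f\,ds$, where
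\[
f=\int_0^tb\rho\,dt'=\mu t+f_2(s)t^2+O(t^3).
\]
Then
\[
H^\hbar=-\hbar^2\rho^{-1}\partial_t\rho\,\partial_t+\rho^{-1}(i\hbar\partial_s-f)\rho^{-1}(i\hbar\partial_s-f).
\]
The substitution $t=\hbar^{1/2}\tau$ gives $\hbar^{-1}H^\hbar=H_0+\hbar^{1/2}H_1+\hbar H_{2,\hbar}$, where
\[
H_0=-\partial_\tau^2+\mu^2\tau^2,\qquad H_1=-2i\mu\tau\partial_s+c_1(s)\tau^3+c_2(s)\partial_\tau.
\]
The coefficients of the second order operator $H_{2,\hbar}$ are bounded by a polynomial in $\tau$, uniformly in $\hbar$.

Let $u_0=\chi(s)e^{-\mu\tau^2/2}$ with $0\ne\chi\in C_c^\infty$, so that $H_0u_0=\mu u_0$. For each $s$, the function $H_1u_0$ is a combination of the first and third Hermite functions in $\tau$. Hence $u_1=-(H_0-\mu)^{-1}H_1u_0$ is well defined and has the same form. The function $u_0+\hbar^{1/2}u_1$, multiplied by a fixed cutoff in $t$, has the required property.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

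\begin{proof}[Proof of Theorem~\ref{main1}]
Clearly (b) implies (c). If $y\in Z_k$ is degenerate, then Lemma~\ref{l:model} and \eqref{e:limit} show that $\dist(\lambda,\spec\cL)\to0$ for every $\lambda\ge\Lambda(y)$. So (c) implies (a).

Assume (a). If $Z_k=\emptyset$, then $\inf\spec\cL\to\infty$ by \eqref{e:barrier}, and (b) holds. Otherwise $Z_k$ is closed and discrete, so it is a finite union of orbits. By Lemma~\ref{l:model}, $K$ has discrete spectrum. It is enough to prove (1) and (2), since (1) implies (b).

Fix $\lambda>\lambda_1$ outside $\spec K$, and let $\lambda^+$ be the least eigenvalue of $K$ above $\lambda$. Choose $r<r_0$ so that the balls $B(y,r)$, $y\in Z_k$, are disjoint. Let $\theta$ be a smooth radial function on $\R^n$ with $0\le\theta\le1$, supported in the unit ball and equal to $1$ for $|X|\le1/2$. We choose it so that $(1-\theta^2)^{1/2}$ is smooth.

For $y\in Z_k$, let $\varphi_{y,p}$ be an orthonormal basis of the eigenfunctions of $K_y$ with eigenvalues $e_{y,p}<\lambda$. The functions $J_y(\theta(\ell X/r)\varphi_{y,p})$ are orthonormal up to $O(h^\infty)$. Let $\psi_{y,p}$ be their orthonormalization. By \eqref{e:op} and Lemma~\ref{l:model},
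\[
\|(\cL-e_{y,p})\psi_{y,p}\|\le C\ell.
\]
Let $\Pi$ be the orthogonal projection onto the closed span of all the $\psi_{y,p}$, and put $T=\sum e_{y,p}(\cdot,\psi_{y,p})\psi_{y,p}$. Different points $y$ give disjoint supports, so $\|\cL\Pi-T\|\le C\ell$. Consequently
\begin{equation}\label{e:block}
\cL=T\oplus\cL'+O(\ell)
\end{equation}
in operator norm, where $\cL'$ is the self-adjoint operator in $(\Ran\Pi)^\perp$ defined by the form $\ell^2q$.

We claim that $\liminf_{h\to0}\inf\spec\cL'\ge\lambda^+$. Fix a large $R$. Let $\chi_y$ be the function $\theta(X/R)$ in the dilated coordinates at $y$, and put $\chi_\infty=(1-\sum_y\chi_y^2)^{1/2}$. Let $u\perp\Ran\Pi$ be in the form domain, and put $v_y=J_y^{-1}(\chi_yu)$. By the spectral theorem,
\[
q_y(v_y)\ge\lambda^+\|v_y\|^2-\lambda^+\sum_p|(v_y,\varphi_{y,p})|^2.
\]
Since $u\perp\psi_{y,p}$,
\[
|(v_y,\varphi_{y,p})|=\bigl|\bigl(u,J_y(\theta(X/R)\varphi_{y,p})-\psi_{y,p}\bigr)\bigr|\le(\varepsilon_R+C\ell)\|u\|_{L^2(B(y,r))},
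\]
where $\varepsilon_R\to0$ as $R\to\infty$. By \eqref{e:outer} with $F=\M$, we have $\ell^2q(\chi_\infty u)\ge\lambda^+\|\chi_\infty u\|^2$ if $R$ is large. Combining these bounds with \eqref{e:ims} and \eqref{e:form} gives
\[
\ell^2q(u)\ge(\lambda^+-CR^{-2}-C\varepsilon_R^2-C_R\ell)\|u\|^2.
\]
Let $h\to0$ and then $R\to\infty$. This proves the claim, and (1) follows from \eqref{e:block}.

Let $P$ be the spectral projection of $\cL$ for $[0,\lambda]$. By \eqref{e:block} and the Riesz formula, $\|P-\Pi\|=O(\ell)$. Choose a fundamental domain $\mathcal F$ containing the balls $B(y_i,r)$, $1\le i\le N$. The magnetic translations identify $L^2(\M)$ with $\ell^2(\Gamma)\otimes L^2(\mathcal F)$; see \cite[Section 4]{Ko}. The projection $\Pi$ commutes with the magnetic translations and with the indicator function of $\mathcal F$. So it becomes $\id\otimes p$, with $p$ of the rank stated in (2).

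Under the same identification, $e^{-tH^h}$ belongs to $C^*_r(\Gamma,\bar\sigma)\otimes\mathcal K$ for $t>0$ \cite{KMS}. Hence so does $P$, because $\lambda\notin\spec\cL$. Two projections in a $C^*$-algebra at distance less than $1$ are Murray--von Neumann equivalent. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Take $Y=Z_j$. By \eqref{e:barrier}, Proposition~\ref{p:gaps} applies with $E_*=c\,h^{-2/(j+1)}$ and $\eta=1/2$. Put $E=\lambda\ell^{-2}$, so that $h^2E=\lambda h^{\alpha_k}$. If the constant in the upper bound for $\lambda$ is small enough, then $E\le\min\{E_*/2,h^{-1}\}$.

(1) Apply Lemma~\ref{l:wave} to $\xi=D,2D,3D,\dots$ up to $\lambda^{1/2}/2$, where $D$ is a large constant. This gives at least $c\lambda^{1/2}$ points of $\spec\cL\cap[0,\lambda]$ at mutual distances at least $1$. The lower bound follows from Proposition~\ref{p:gaps}(2). The bound on the measure follows from Proposition~\ref{p:gaps}(1) and \eqref{e:heat}.

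(2) Use normal coordinates $x$ at a zero of order exactly $k$, and put
\[
x=RX,\qquad g_R(X)=g(RX),\qquad b_R(X)=R^{-k}b(RX),\qquad\hbar=h/R^{k+2}.
\]
In these coordinates $L=R^{-2}\hbar^{-2}H^\hbar_R$, where $H_R^\hbar$ is the operator with metric $g_R$ and field $b_R$. These data extend smoothly to $R=0$, where $b_R$ becomes a nonzero homogeneous polynomial $Q$ of degree $k$.

Reversing the orientation if necessary, we can find a unit vector $X_0$ with $Q(X_0)>0$. By Euler's identity, $dQ(X_0)\ne0$. Hence there are $R_0\in(0,1)$ and $0<\mu_-<\mu_+$ such that the level sets $\{b_R=\mu\}$ contain arcs near $X_0$ that depend smoothly on $(R,\mu)\in[0,R_0]\times[\mu_-,\mu_+]$. By Lemma~\ref{l:beam}, for small $\hbar$,
\begin{equation}\label{e:dense}
\dist(\mu R^{-2}\hbar^{-1},\spec L)\le C_0R^{-2},\qquad\mu_-\le\mu\le\mu_+.
\end{equation}

Choose $R$ so that $\mu_+R^{-2}\hbar^{-1}=E/2$. This means that
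\[
R^k=\frac{Eh}{2\mu_+},\qquad\hbar=\Bigl(\frac{\lambda}{2\mu_+}\Bigr)^{-(k+2)/k}.
\]
With suitable constants in the range of $\lambda$, we have $R\le R_0$ and $\hbar$ is small. Now let $\mu$ run through $[\mu_-,\mu_+]$ in steps of $(2C_0+1)\hbar$. By \eqref{e:dense} we obtain at least $c\hbar^{-1}$ points of $\spec L\cap[0,E]$ at mutual distances at least $R^{-2}\ge1$. Proposition~\ref{p:gaps}(2) gives the result.

(3) Let $u$ be a normalized eigenfunction of $L_O$ with eigenvalue at most $E+1$. Apply Lemma~\ref{l:unc} with $m=k-1$ and with $C_1E$ in place of $E$, where $C_1$ is large. It shows that at least half of the mass of $u$ lies in
\[
\{\mu_{k-1}^2<C_1E\}\subset\{|b|\le CEh\}.
\]
Summing over the eigenfunctions and using \eqref{e:heat}, we get
\[
N(E+1)\le CE\cdot\operatorname{area}(O\cap\{|b|\le CEh\})\le CE(Eh)^{2/k}=C\lambda^{(k+2)/k}.
\]
Proposition~\ref{p:gaps}(3) completes the proof.
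\end{proof}

When $Z_k$ has non-compact components, the variation of $\Lambda(y)$ along $Z_k$ can provide the barriers. This is related to the miniwells of \cite{HK4}, which lie inside compact wells.

\begin{proposition}\label{p:clean}
Let $y_0\in Z_k$ be degenerate, and let $\Lambda_1>\Lambda(y_0)$. Suppose that there is a closed $\Gamma$-invariant set $Y$ with compact components such that every $y\in Z_k\setminus Y$ is clean and satisfies $\Lambda(y)\ge\Lambda_1$. Then $G^h(\Lambda_1h^{\alpha_k})\to\infty$.
\end{proposition}

\begin{proof}
Choose $r$ by Lemma~\ref{l:top}, and put $F=\M\setminus Y_{r/4}$. Fix numbers
\[
\Lambda(y_0)<\Lambda_3<\Lambda_2<\Lambda_1.
\]
For large $R$, take a partition $\sum\chi_i^2=1$ with supports of diameter at most $R\ell$ and with $\sum|d\chi_i|^2\le C(R\ell)^{-2}$. Let $u$ be supported in $F$.

If the support of $\chi_iu$ is at distance at least $R\ell$ from $Z_k$, then \eqref{e:outer} gives $\ell^2q(\chi_iu)\ge\Lambda_1\|\chi_iu\|^2$. Otherwise this support lies in a ball $B(y,2R\ell)$ with $y\in Z_k$, and $y\notin Y$ for small $h$. In this case \eqref{e:form} gives
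\[
\ell^2q(\chi_iu)\ge(\Lambda_1-C_R\ell)\|\chi_iu\|^2.
\]
By \eqref{e:ims}, we conclude that $\ell^2q(u)\ge\Lambda_2\|u\|^2$ for large $R$ and small $h$.

Thus Proposition~\ref{p:gaps} applies with $E_*=\Lambda_2\ell^{-2}$ and $E=\Lambda_3\ell^{-2}$. Choose any $p+1$ distinct numbers in $(\Lambda(y_0),\Lambda_3)$. By Lemma~\ref{l:model} and \eqref{e:limit}, each of them is within $o(1)$ of $\spec\cL$. Proposition~\ref{p:gaps}(2) gives $G^h(\Lambda_3h^{\alpha_k})\ge p$ for small $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
(1) If $k<\infty$, apply Theorem~\ref{main2} with $j=k$. If $k=\infty$, choose $r$ by Lemma~\ref{l:top} for $Y=Z_\infty$. By compactness of $M$, we have $Z_j\subset Y_r$ for some finite $j$. So $Z_j$ has compact components, and Theorem~\ref{main2} applies again.

(2) Let $\bar Z\subset M$ be the image of $Z_k$. Since $Z_{k+1}=\emptyset$, at every point of $\bar Z$ some derivative of $b$ of order $k-1$ has nonzero differential. Hence $\bar Z$ is covered by finitely many discs, in each of which it lies on a single smooth arc.

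A connected compact set with more than one point meets a sufficiently small closed disc in pieces that all reach the boundary of the disc. An arc crossing the disc contains at most two such pieces. It follows that every component of $\bar Z$ is a point, a compact arc or a smooth circle. A circle in $\bar Z$ that meets one of the discs of the cover contains the whole arc of that disc. So the circles are finite in number and open in $\bar Z$.

Let $\Sigma\subset Z_k$ be the preimage of the circles whose lifts are non-compact. Then $Z_k\setminus\Sigma$ is closed and has compact components. If $\Sigma=\emptyset$, we are in case (1).

Suppose that $\Sigma\ne\emptyset$. In Fermi coordinates along $\Sigma$,
\[
b=\beta(s)t^k+O(t^{k+1}),\qquad\beta\ne0,
\]
and $|\nabla^kb|=k!\,|\beta|$ on $\Sigma$. So all points of $\Sigma$ are clean and degenerate. By scaling,
\[
\Lambda(y)=\Lambda_0|\beta(y)|^{2/(k+2)},\qquad y\in\Sigma.
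\]
Here $\Lambda_0$ is the infimum over $\xi$ of the lowest eigenvalue $e(\xi)$ of Montgomery's operator \cite{Mo,HM}
\begin{equation}\label{e:mont}
-\partial_t^2+\bigl(\xi-t^{k+1}/(k+1)\bigr)^2.
\end{equation}
We have $\Lambda_0>0$, because $e$ is positive, continuous and tends to infinity as $|\xi|\to\infty$.

Let $y_0$ minimize $|\beta|$ on $\Sigma$. By hypothesis, $|\beta|$ is non-constant on each of the finitely many circles. So we can choose $\beta_1>|\beta(y_0)|$ smaller than the maximum of $|\beta|$ on each of them. A proper closed subset of a circle lifts to a set with compact components. Therefore
\[
Y=(Z_k\setminus\Sigma)\cup\{y\in\Sigma:|\beta(y)|\le\beta_1\}
\]
satisfies the assumptions of Proposition~\ref{p:clean}, with $\Lambda_1=\Lambda_0\beta_1^{2/(k+2)}$.
\end{proof}

\begin{remark}\label{r:scales}
Let $1\le k<\infty$ be the maximal order of vanishing of $\bB$, and let $\varepsilon(h)>0$ be any energy scale. By \eqref{e:barrier} with $j=k+1$, we have $H^h\ge c\,h^{\alpha_k}$. So if $\varepsilon(h)/h^{\alpha_k}\to0$, then $\varepsilon(h)^{-1}\spec H^h$ escapes to infinity. If $\varepsilon(h)/h^{\alpha_k}\to\infty$, then Lemma~\ref{l:wave} shows that it becomes dense in $[0,\infty)$. Thus $h^{\alpha_k}$, the scale of Theorem~\ref{main1}, is the only one at which a non-trivial limit can occur. If $\bB$ has a zero of infinite order, Lemma~\ref{l:wave} shows that $h^{-\alpha}\spec H^h$ becomes dense in $[0,\infty)$ for every $\alpha<2$.
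\end{remark}

\begin{remark}\label{r:sharp}
For $b=\sin x_2$ on $\R^2$, the operator $H^h$ is the direct integral of the operators $-h^2\partial_{x_2}^2+(\xi-\cos x_2)^2$, $\xi\in\R$. The bottom of their spectrum is continuous in $\xi$ and tends to infinity. So $\spec H^h$ is a half-line.

The energy range in Theorem~\ref{main2} is also of the right order for $j\ge2$. Take a periodic field on $\R^2$ that satisfies the hypotheses of the theorem and equals $x_2^{j-1}$ in a strip around $\{x_2=0\}$. Consider the ground states of \eqref{e:mont}, with $j-1$ in place of $k$. Rescale them, multiply them by plane waves in $x_1$, and cut them off at the edges of the strip and on a long interval in $x_1$. The resulting approximate eigenfunctions have error $O(h^\infty)$, locally uniformly in $\xi$. Hence, for any fixed $a>\Lambda_0$, all gaps contained in $[\Lambda_0h^{\alpha_{j-1}},ah^{\alpha_{j-1}}]$ have length $O(h^\infty)$.
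\end{remark}

\end{document}
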